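# Phase Transition and Lower Critical Dimension of the Weighted Mean Field Theory for the Random Field Ising Model

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the Boltzmann weighted sum over all stable solutions of the mean field equations of the Random Field Ising Model, at low temperature, for bimodal and other gapped field distributions. We prove that every solution has a bounded susceptibility, and that the sum nevertheless has a ferromagnetic phase, a paramagnetic phase and a divergent length in three or more dimensions. In one and two dimensions it has no long range order if the fields have a density.

## 1. Introduction

Any mean field treatment of the Random Field Ising Model (RFIM) must decide what to do with the many solutions that appear at low temperature. Perturbation theory in effect counts each with weight $\pm1$ [1]. It predicts a lower critical dimension of three, whereas the right value is two [2]. Guagnelli *et al.* [3] kept the two maximal solutions and saw no divergent length. Lancaster, Marinari and Parisi [4] then proposed to sum over the solutions with weights $e^{-\beta F}$, and iterated up to 768 seeds per sample on a $32^3$ lattice. Their data suggested that the sum produces a ferromagnetic transition although no single solution is singular. As far as we know, it has never been shown that the full sum has an ordered phase, or that it distinguishes three dimensions from two.

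Here we prove both, keeping every stable solution on lattices of arbitrary size. We work at low temperature, with fields that stay away from the even integers. Each solution then has a uniformly bounded susceptibility, and exponentially many solutions share the weight. For $d\ge3$ and weak disorder the sum has long range order, and its connected susceptibility has a peak that grows at least as the square root of the volume. When strong fields are added with density $p$ the sum becomes paramagnetic. The scale on which typical solutions can differ diverges at a point $p_c$, with exponent $\nu\ge2/d$. For $d\le2$ and fields with a density there is no long range order.

It is useful to recall what is known for the Gibbs measure. Order for $d\ge3$ was proved by Imbrie and by Bricmont and Kupiainen [5], and its absence for $d\le2$ by Aizenman and Wehr [6]. Ding and Zhuang [7] found a Peierls proof of order, based on the coarse graining of [8]. It has been extended up to the pure critical temperature [9], and these methods now cover other local interactions and hard cores [10]. They do not apply directly to the weighted sum, because the set of solutions itself depends on the fields. Changing one field can destroy a solution and start an avalanche of any size. Our main new steps are a classification of the stable solutions and a bound on the effect of these avalanches, after which the ideas of [6,7,8] can be adapted. On the mean field side, weighted solutions have been used in the functional renormalisation group [11], and multiple solutions and metastable states have been studied numerically [12]. The closest rigorous result we know concerns only the absolute minimisers of a random double well functional in $d\le2$ [13].

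Section 2 fixes the notation and assumptions. In section 3 we find all the stable solutions and their weights, and in section 4 we treat the avalanches and the number of solutions. The phases and the transition are the subject of section 5. The conclusion compares our results with the numerical work and says what remains open.

## 2. The Model and its Weighted Sum

The lattice $\Lambda$ is periodic, of side $L\ge3$, with $V=L^d$ sites and coordination number $z=2d$. Distances are in the maximum norm and $B(i,r)$ is the cube of radius $r$ about $i$. Paths and connected sets use nearest neighbour steps. The Hamiltonian and mean field free energy are

$$H_h(S)=-\sum_{\langle ij\rangle}S_iS_j-\sum_ih_iS_i,\qquad F(m)=H_h(m)-T\sum_i s\Big(\frac{1+m_i}2\Big),\tag{2.1}$$

with $s(y)=-y\log y-(1-y)\log(1-y)$. Writing $Dm_i$ for the sum over the neighbours of $i$, the stationary points satisfy

$$m_i=\tanh\beta(Dm_i+h_i).\tag{2.2}$$

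A solution is *stable* if the Hessian $T(1-m_i^2)^{-1}\delta_{ij}-D_{ij}$ has no negative eigenvalue. All local minima are stable. The other solutions are unstable fixed points of the iteration used in [4], and we leave them out. The theory is defined by

$$Z(h)=\sum_{\alpha\ {\rm stable}}e^{-\beta F^\alpha},\qquad w^\alpha=e^{-\beta F^\alpha}/Z(h).\tag{2.3}$$

Note that $Z(-h)=Z(h)$. Brackets denote the average with weights $w^\alpha$, and an overbar the average over the fields. With $M=V^{-1}\sum_im_i$ and $g_{ij}=\partial m_i/\partial h_j$, the susceptibilities of [4] are

$$\chi^{(1)}=\beta V\langle M\rangle^2,\qquad\chi^{(2)}=\beta V\langle M^2\rangle,\qquad\chi^{(FDT)}=\frac1V\sum_{ij}\langle g_{ij}\rangle,\tag{2.4}$$

and $\chi^{(C)}=\chi^{(2)}-\chi^{(1)}+\chi^{(FDT)}$.

The fields are independent, with a common symmetric distribution of finite variance. We assume that they are *gapped*: for some $0<\delta\le1$,

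$$|h_i-2k|\ge\delta\qquad\text{for all integers }|k|\le d.\tag{2.5}$$

This covers the distribution $\pm h$ whenever $h$ is not an even integer, including the value $1.5$ of [4], and any sufficiently narrow broadening of it. Low temperature will mean

$$T\le1,\qquad\theta\equiv4ez\beta e^{-2\beta\delta}\le\theta_0,\tag{2.6}$$

where $\theta_0$ is a sufficiently small constant depending only on $d$. In particular $T\le\delta$. Both (2.5) and (2.6) are assumed in all the theorems.

Positive constants $c,C$ depend only on $d$ and may change from line to line. Primed constants may also depend on $T$ and the distribution, but never on $L$.

Sections 3 and 4.1 hold for each individual gapped realisation. They also hold in an added uniform field $|b|\le T/4$, which increases $\theta$ by a factor of at most $\sqrt e$.

## 3. Solving the Equations at Low Temperature

### 3.1. Stable Solutions

For a spin configuration $S$ let $u_i=DS_i+h_i$. By (2.5), $|u_i|\ge\delta$. We call $S$ *metastable* if $S_iu_i>0$ at every site.

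**Theorem 1.** *The map $m\mapsto{\rm sign}(m)$ is a bijection from the stable solutions to the metastable configurations. Every stable solution satisfies*

$$g_{ij}\ge0,\qquad\sum_{j:\,|j-i|\ge r}g_{ij}\le\theta^{r+1}\qquad(r=0,1,\dots).\tag{3.1}$$

*In particular $\chi^{(FDT)}\le\theta$ for every size and realisation.*

Take a stable solution and write $m_i=S_i(1-2y_i)$ with $0<y_i\le1/2$. With $\phi(t)=1/(1+e^t)$ we have

$$y_i=\phi\big(2\beta|Dm_i+h_i|\big),\qquad|Dm_i+h_i-u_i|\le2\sum_{j\sim i}y_j.\tag{3.2}$$

The $2\times2$ minor of the Hessian on a bond gives $(1-m_i^2)(1-m_j^2)\le T^2$. Since $1-m_i^2\ge2y_i$, neighbours satisfy $y_iy_j\le T^2/4$.

Suppose that $y_i>T/4z$ at some site. Then $y_j<zT$ at all its neighbours, and (3.2) gives

$$y_i\le e^{4z^2-2\beta\delta}=e^{4z^2-1}\,\theta\,T/4z .$$

For small $\theta_0$ this is a contradiction. Hence $y$ lies in $\mathcal Y=[0,T/4z]^\Lambda$.

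The difference in (3.2) is now at most $T/2<\delta$. So $u_i$ has the sign of $m_i$, and $S$ is metastable. The equations become $y=\Phi(y)$, where

$$\Phi_i(y)=\phi\Big(2\beta|u_i|-4\beta\sum_{j\sim i}S_iS_jy_j\Big).\tag{3.3}$$

Conversely, fix a metastable $S$. On $\mathcal Y$ we have $0<\Phi_i\le e^{1-2\beta\delta}=\theta T/4z$. Since $|\phi'|\le\phi$, the map $\Phi$ contracts $\mathcal Y$ by a factor $\theta$ in the maximum norm. It has exactly one fixed point there, which gives a solution of (2.2). This way of continuing discrete configurations is familiar from networks of bistable units [14].

For this solution the diagonal matrix $P_{ii}=\beta(1-m_i^2)$ obeys $P_{ii}\le4\beta y_i\le\theta/z$. The Hessian $P^{-1}-D$ is therefore positive definite, and its inverse is $g=\sum_{n\ge0}(PD)^nP$. The $n$th term is non-negative, has range $n$, and has row sums at most $\theta^{n+1}/z$. This proves Theorem 1.

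The metastable configurations do not change while each field moves within one of the intervals allowed by (2.5). There $Z$ is smooth, and $\partial\log Z/\partial h_j=\beta\langle m_j\rangle$.

### 3.2. Form of the Weights

Substituting $m_i=S_i(1-2y_i)$ in (2.1) gives

$$F=H_h(S)+2\sum_i|u_i|y_i-4\sum_{\langle ij\rangle}S_iS_jy_iy_j-T\sum_is(y_i).$$

If $y=\phi(t)$ then $ty-s(y)=\log(1-y)$. At the fixed point of (3.3) we therefore have

$$\beta F=\beta H_h(S)+U,\qquad U=\sum_iU_i(y),\qquad U_i(y)=\log(1-y_i)+2\beta y_i\sum_{j\sim i}S_iS_jy_j.\tag{3.4}$$

The correction $U$ is extensive and has infinite range, so we need to localise it. On $\mathcal Y$ each $U_i$ has Lipschitz constant less than 3. The iterates $y^{(0)}=0$, $y^{(n)}=\Phi(y^{(n-1)})$ satisfy $\|y^{(n)}-y^{(n-1)}\|\le\theta^n/8$. Thus

$$U=\sum_i\sum_{n\ge1}U_{i,n},\qquad U_{i,n}=U_i(y^{(n)})-U_i(y^{(n-1)}),\qquad|U_{i,n}|<\theta^n.\tag{3.5}$$

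The term $U_{i,n}$ depends only on the bond products $S_jS_k$ and the site products $S_jh_j$ inside $B(i,n+1)$. For any set of sites $X$,

$$\sum_{(i,n):\,B(i,n+1)\cap X\neq\emptyset}2\theta^n\ \le\ |X|\sum_{n\ge1}2(2n+3)^d\theta^n\ \le\ |X|.\tag{3.6}$$

So if spins and fields are changed, and every altered product involves a site of $X$, then $U$ changes by at most $|X|$.

## 4. Appearance and Number of Solutions

### 4.1. Changing one field

When a field crosses an even integer, solutions appear and disappear, and $Z$ is no longer controlled by its derivative. The following bound is the substitute. If two gapped realisations $h,h'$ differ only at $j$, then

$$|\log Z(h)-\log Z(h')|\le\beta|h_j-h'_j|+2.\tag{4.1}$$

Suppose $h_j'>h_j$, and let $S$ be metastable for $h$. In the field $h'$ the only spin that can be unstable is $S_j$, and only if it is negative. Flip unstable negative spins one at a time, as in zero temperature hysteresis [15]. Local fields only increase, so no positive spin becomes unstable. The process ends in a configuration $S'$ that is metastable for $h'$.

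The flipped set $A$ is either empty, or connected and contains $j$. Each flip lowers $H_{h'}$ by at least $2\delta$, while $U$ changes in total by at most $|A|+1$. Hence

$$e^{-\beta F_h(S)}\le e^{\beta|h_j-h_j'|+1}\;e^{-(2\beta\delta-1)|A|}\;e^{-\beta F_{h'}(S')}.$$

Many solutions may fall into the same $S'$, but $S$ is determined by $S'$ and $A$. There are at most $(ez)^n$ connected sets of $n$ sites containing $j$, and

$$\sum_{n\ge0}\big(ez\,e^{1-2\beta\delta}\big)^n=\sum_{n\ge0}(e\theta T/4)^n\le2.$$

Therefore $Z(h)\le2e^{\beta|h_j-h_j'|+1}Z(h')$. Exchanging plus and minus gives the same inequality when $h_j'<h_j$, and (4.1) follows.

### 4.2. Effective number of solutions

**Theorem 2.** *If $|h_i|<z$ with positive probability, then $\max_\alpha w^\alpha\le e^{-c'V}$ with probability tending to one.*

The effective number of solutions $1/\sum_\alpha(w^\alpha)^2$ of [4] is thus exponential in the volume. A search with subexponentially many seeds finds a vanishing part of the weight.

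Place $\lfloor L/4\rfloor^d$ disjoint blocks of side 4 in the lattice. Call a block a *switch* if $0<h_i<z$ on its central cube of side 2, and $-z<h_i<0$ on its other sites. With probability tending to one there are $N\ge c'V$ switches.

A switch has two incompatible patterns: the central cube is all plus, or the whole block is all minus. Each spin of either pattern agrees with its local field whatever the remaining spins do. So neither pattern can be destroyed by flipping unstable spins.

Fix a metastable $S$, and for each switch choose a pattern that $S$ does not show. Let $J(S')$ be the set of switches on which $S'$ shows the chosen pattern. Given a set $I$ of switches, impose the chosen patterns on $I$, at an energy cost of at most $C|I|$. Then flip unstable spins until a metastable $S^I$ is reached.

We have $I\subset J(S^I)$, and at least $|J(S^I)\setminus I|$ flips took place. Since $e^{1-2\beta\delta}\le1/2$, (3.6) gives

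$$w(S)\le e^{C\beta|I|}\,2^{-|J(S^I)\setminus I|}\,w(S^I).$$

Multiply by $\lambda^{|I|}$, with $\lambda=e^{-C\beta}/2$, and sum over $I$:

$$(1+\lambda)^Nw(S)\le\sum_{S'}w(S')\sum_{I\subset J(S')}2^{-|J(S')|}=1.$$

This proves Theorem 2.

## 5. Order and Critical Behavior

### 5.1. The Ferromagnetic Phase

**Theorem 3.** *Let $d\ge3$. There is $\sigma_0(d)>0$ such that, if $\overline{\exp(h_i^2/\sigma^2)}\le2$ for some $\sigma\le\sigma_0$, then for all $L$ and all sites $x,x'$,*

$$\overline{\langle m_xm_{x'}\rangle}\ge1-\theta-e^{-c/\sigma}\ge\tfrac12.\tag{5.1}$$

*In particular $\overline{\chi^{(2)}}\ge\beta V/2$.*

We follow the strategy of [7,8], giving the details because the lattice is periodic and the weights are not those of the Gibbs measure.

*Contours.* Let $\mathcal A_n$ be the family of sets $A$ that contain $x$ but not $x'$, have $A$ and $A^c$ connected, and have a boundary $\partial A$ of $n$ bonds. If $S_x\ne S_{x'}$, remove the spin cluster of $x$ and let $A^c$ be the remaining component that contains $x'$. Then $A$ belongs to some $\mathcal A_n$, and every bond of $\partial A$ joins opposite spins.

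For $A\in\mathcal A_n$ there is a walk of at most $Cn$ steps that starts at $x$ or $x'$ and traverses all of $\partial A$. To see this, split $\partial A$ into components by linking bonds that lie on a common plaquette. If every component has at least $L/10$ bonds, there are at most $10n/L$ of them, and we join each to $x$ in at most $dL$ steps.

Otherwise some component $\gamma$ lies strictly inside a cube of side at most $C|\gamma|$ that does not wrap round the lattice. It meets every plaquette in an even number of bonds, so it is the boundary of a set inside that cube. Since $A$ and $A^c$ are connected, this set is one of them. Then $\gamma=\partial A$ and the cube contains $x$ or $x'$, so the walk again exists. Counting walks and subsets of their steps gives $|\mathcal A_n|\le e^{Cn}$.

*Reversal.* Suppose all bonds of $\partial A$ join opposite spins. Reverse both the spins and the fields in $A$, obtaining $S^A,h^A$. The only products that change are those on $\partial A$, which go from $-1$ to $+1$. Each $S_iu_i$ can only increase, so $S^A$ is metastable for $h^A$. The energy drops by $2n$ and $U$ changes by at most $n$. The total weight of the solutions with this contour is therefore at most

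$$e^{-(2\beta-1)n}\,Z(h^A)/Z(h).\tag{5.2}$$

*Fluctuations.* Put $\Delta_A=T\log Z(h^A)$. If $|A\triangle A'|\le N$ and $0\le t\le N$, then

$${\rm Prob}\,(\Delta_A-\Delta_{A'}>t)\le e^{-t^2/(8\sigma N)}.\tag{5.3}$$

Indeed, fix all the $|h_i|$, and the signs outside $A\triangle A'$. Reversing the remaining signs exchanges $\Delta_A$ and $\Delta_{A'}$, so their difference has mean zero. By (4.1) and $T\le|h_j|$, reversing the sign at $j$ changes the difference by at most $8|h_j|$. The bounded difference inequality [16] then bounds the conditional mean of $e^{\lambda(\Delta_A-\Delta_{A'})}$ by $\exp(8\lambda^2\sum_{j\in A\triangle A'}h_j^2)$.

Choose $\lambda=t/(4\sigma N)$, so that $8\lambda^2\sigma^2\le1$. By Jensen's inequality the average of this bound is at most $2^{8\lambda^2\sigma^2N}\le e^{t^2/(2N)}$. Markov's inequality gives (5.3), provided $\sigma_0\le1/4$.

*Coarse graining.* For $\ell=2^k\le L$, divide each axis into $\lfloor L/\ell\rfloor$ intervals with lengths in $[\ell,2\ell)$. Let $A_k$ be the union of the resulting cells that are more than half filled by $A$, so that $A_0=A$. A box $\mathcal R$ with sides between $\ell$ and $4\ell$, containing $n_{\mathcal R}$ bonds of $\partial A$, satisfies

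$$\min\big(|\mathcal R\cap A|,\,|\mathcal R\setminus A|\big)\le C\ell\,n_{\mathcal R}.$$

This follows by joining all pairs of its sites one coordinate at a time, since each bond is used at most $C\ell^{d+1}$ times.

Applied to single cells, this gives $|A\triangle A_k|\le C\ell n$. Applied to two adjacent cells of which just one is in $A_k$, it shows that the pair contains at least $c\ell^{d-1}$ bonds of $\partial A$. So there are at most $C_1n\ell^{1-d}$ such pairs, for a constant $C_1\ge1$.

Let $k_*$ be the first level at which $C_1n\ell^{1-d}<1$ or there is only one cell. Then $A_{k_*}$ is empty or the whole lattice, and $\Delta_{A_{k_*}}=T\log Z(h)$. For $k\le k_*$ we have $\ell^{d-1}\le Cn$.

To count the possible sets $A_k$, choose a site of the walk in each of these pairs, and list the sites in the order visited. Up to complement, $A_k$ is determined by the starting point, the successive displacements $v\in\mathbb Z^d$, and the direction of each partner cell. The lengths $|v|_1$ add up to at most $Cn$. The number of possibilities is thus at most

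$$4e^{Cn\ell^{1-d}}\sum_{r\le C_1n\ell^{1-d}}\Big(z\sum_{v}e^{-|v|_1\ell^{1-d}}\Big)^r\le\exp\big(C(k+1)\,n\,2^{-k(d-1)}\big).$$

Apply (5.3) to every pair $(A_k,A_{k+1})$ that arises from $\mathcal A_n$, with $N=C2^kn$ and $t=n/(2(k+1)^2)$. The probability that some increment at level $k<k_*$ exceeds $t$ is at most

$$\exp\Big(C(k+1)\,n\,2^{-k(d-1)}-\frac{c\,n\,2^{-k}}{\sigma(k+1)^4}\Big).\tag{5.4}$$

For $d\ge3$ and small $\sigma_0$ the negative term dominates at every level. Since $2^k\le C\sqrt n$, (5.4) is at most $\exp(-cn^{1/3}/\sigma)$. Its sum over $k$ and $n$ is at most $e^{-c/\sigma}$.

Outside this exceptional event, adding the increments gives $Z(h^A)\le e^{\beta n}Z(h)$ for all $n$ and all $A\in\mathcal A_n$. The hypothesis implies $\delta\le\sigma$, so $\beta\ge1/\sigma$. By (5.2) the solutions with $S_x\ne S_{x'}$ then have weight at most

$$\sum_{n\ge1}e^{Cn-(\beta-1)n}\le e^{-c/\sigma}.$$

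Finally $|m_xm_{x'}-S_xS_{x'}|\le\theta$, which proves Theorem 3.

For $T>z$, on the other hand, the iteration of (2.2) is a contraction. Its $n$th iterate from zero is, at $x$, an odd function of the fields in $B(x,n)$, and lies within $(\beta z)^n$ of the unique solution. So $\overline{m_xm_{x'}}$ decays exponentially. The weighted theory with small $\pm h$ fields therefore has a ferromagnetic transition in temperature, with $0<T_C\le z$, in every dimension $d\ge3$.

### 5.2. Connected Susceptibility

**Theorem 4.** *Under the hypotheses of Theorem 3 and for large $L$, there is a uniform field $0\le b\le C'/\sqrt V$ in which $\overline{\chi^{(C)}}\ge c'\sqrt V$.*

By Theorem 1 this divergence comes entirely from $\chi^{(2)}-\chi^{(1)}$, the fluctuation between solutions.

For later use we assume only that $\overline{\langle M^2\rangle}$ stays bounded away from zero along a sequence of sizes, in any dimension. By symmetry there is then $a>0$ such that, with probability at least $a$, the solutions with $M\ge a$ carry weight at least $a$.

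Let $\psi(b)=\log Z(h+b)-\log Z(h)$ for $0\le b\le T/4$. Because $g_{ij}\ge0$, each $M^\alpha$ increases with $b$. On the event just described, $\psi(b)\ge a\beta bV+\log a$. By (4.1) and the Efron–Stein inequality [16], the variance of $\psi(b)$ is at most $C'V$. Chebyshev's inequality now gives

$$\overline{\psi(b)}\ge a\beta bV-C'\sqrt V.\tag{5.5}$$

We have $\psi'=\beta V\langle M\rangle_b$, $\psi''=\beta V\chi^{(C)}\ge0$ and $\overline{\psi'(0)}=0$. Take $b=2C'/(a\beta\sqrt V)$. Taylor's formula and (5.5) show that $\overline{\chi^{(C)}}\ge a/b$ somewhere in $[0,b]$, which is Theorem 4.

The power of $V$ cannot be improved in general. Suppose the fields have a continuously differentiable density $\rho$ of compact support, with $I_\rho=\int\rho'^2/\rho$ finite. The argument of Schwartz and Soffer [17] then applies, because no solution appears or disappears within an allowed interval. Integrating by parts,

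$$\overline{\chi^{(C)}}=-\overline{\langle M\rangle\sum\nolimits_j\rho'(h_j)/\rho(h_j)},$$

and the Schwarz inequality gives, for any $|b|\le T/4$,

$$\Big(\overline{\chi^{(C)}}\Big)^2\le I_\rho T\,\overline{\chi^{(1)}}\le I_\rho V.\tag{5.6}$$

### 5.3. Lower Critical Dimension

**Theorem 5.** *If $d\le2$ and the fields have a density $\rho$, then $\overline{\langle M^2\rangle}\to0$ as $L\to\infty$.*

The two maximal solutions alone would give the wrong answer here. If $|h_i|<z$ everywhere, both uniform configurations are metastable, and the corresponding solutions have $|M|\ge1-\theta$ in every dimension.

We adapt the argument of Aizenman and Wehr [6]. Suppose the theorem fails along a sequence of sizes, and take $b=V^{-1/4}$. By (5.5) and convexity, $\overline{\langle M\rangle_b}\ge a/2$ for large $L$. Define

$$G(h)=\log Z(h+b)-\log Z(h-b),$$

which has mean zero by symmetry. For a fixed cube $B$ of side $\ell$, let $G_B$ be the average of $G$ over the fields outside $B$.

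We first bound $G_B$ by the surface of $B$. Let $\Gamma$ be the set of outer neighbours of $B$, and replace the fields on $\Gamma$ by $z+1$. By (4.1) this changes $G$ by at most $C'\sum_{j\in\Gamma}(1+|h_j|)$. Metastability on $\Gamma$ now simply means that its spins are positive. Next drop the terms $U_{i,n}$ whose cubes meet $\Gamma$. By (3.6) this changes $G$ by at most $|\Gamma|$.

Each partition function now factorises into an inside and an outside part. The outside part does not involve the fields in $B$. The inside part is a finite sum, independent of $L$, over the same configurations for $+b$ and $-b$. Its exponents are Lipschitz in the fields, so its contribution to $G$ tends to zero uniformly as $b\to0$. Subtracting $\overline G=0$, we obtain for all allowed fields in $B$

$$|G_B|\le C'\ell^{d-1}+o(1)\qquad(L\to\infty).\tag{5.7}$$

Pass to a subsequence along which every $G_B$ converges weakly in $L^2$, to a limit $\Psi_B$. The limits have mean zero and are covariant under translations. If $B\subset B'$, then $\Psi_B$ is the conditional average of $\Psi_{B'}$ given the fields in $B$. For $d\le2$, (5.7) gives

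$$|\Psi_B|\le C'|B|^{1/2}.\tag{5.8}$$

The single site limit is not zero. The functions $G_{\{0\}}$ are uniformly bounded, and on each allowed interval their derivatives are bounded by $2\beta$. They satisfy

$$\int\rho\,G_{\{0\}}'=2\beta\,\overline{\langle M\rangle_b}\ge\beta a.$$

Along a further subsequence they converge locally uniformly and their derivatives converge weak-$*$. Hence $\int\rho\,\Psi_{\{0\}}'\ge\beta a$. A Lipschitz function has zero derivative almost everywhere on its zero set, so $\overline{\Psi_{\{0\}}^2}>0$.

Now let $v_\ell=\overline{\Psi_B^2}/|B|$ for a cube of side $\ell$. Divide a cube $B'$ of side $n\ell$ into $n^d$ cubes of side $\ell$, and let $\Sigma$ be the sum of their $\Psi$'s. These terms are independent and identically distributed, and each is a conditional average of $\Psi_{B'}$. Therefore

$$\overline{(\Psi_{B'}-\Sigma)^2}=|B'|\,(v_{n\ell}-v_\ell).\tag{5.9}$$

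Along powers of two, $v_\ell$ thus increases to a limit $v\ge v_1>0$, which is finite by (5.8).

Let $n\to\infty$ through powers of two. By the central limit theorem $\Sigma/|B'|^{1/2}$ converges in law to $\sqrt{v_\ell}\,\zeta$, with $\zeta$ a unit gaussian. From (5.8), (5.9) and Fatou's lemma,

$$\overline{\big(\sqrt{v_\ell}\,|\zeta|-C'\big)_+^2}\le v-v_\ell.$$

As $\ell\to\infty$ the right side vanishes and the left side has a positive limit. This contradiction proves Theorem 5.

### 5.4. The Transition

To cross the phase boundary while Theorem 1 remains valid, we vary the disorder at fixed temperature. Let $d\ge3$, fix $0<h<\sigma_0\sqrt{\log2}$, and take $\delta=h$. Each field is $\pm(z+1)$ with probability $p$ and $\pm h$ otherwise. Theorem 3 applies for small $p$.

It was observed in [4] that the differences between solutions are at first local, and cease to be so at lower temperature. We define a length from these differences, using disagreement percolation and the exchange of clusters [18].

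To deal with the infinite range of $U$, write

$$e^{-U_{i,n}}=e^{-\theta^n}(1+K_{i,n}),\qquad0<K_{i,n}\le3\theta^n,$$

and expand the product as in a random cluster representation. When $K_{i,n}$ is chosen we say that there is a *mark* of index $n$, located at $i$ and covering $B(i,n+1)$. This gives a distribution of spins and marks whose spin marginal is $w$. Given the spins, the marks are independent, with probabilities at most $3\theta^n$.

Take two independent copies $S,S'$, in fields $h,h'$. Call a site *active* if a mark of either copy covers it, or if the copies disagree at it or at one of its neighbours. Let $E(x,\ell)$ be the event that an active path joins $B(x,\ell)$ to the surface of $B(x,2\ell)$, with marks of index greater than $\ell$ ignored. It depends only on the spins and marks located in $B(x,4\ell)$.

Let $h=h'$ be given in $B(x,4\ell)$. Define $Q(x,\ell)$ as the supremum of the probability of $E(x,\ell)$, conditional on the spins and marks located outside this cube. The supremum is over those spins and marks, over the outside fields of both copies, and over $L\ge10\ell$. Thus $Q(x,\ell)$ depends only on the fields in the cube, and its average $q_\ell(p)$ is a polynomial in $p$. With a small constant $\epsilon(d)$ fixed below, set

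$$\xi(p)=\min\{\ell\ge1:\ q_\ell(p)<\epsilon\},\tag{5.10}$$

and $\xi=\infty$ if there is no such $\ell$.

**Theorem 6.** *Whenever $\xi$ is finite we have, for all $L$,*

$$\big|\overline{\langle m_xm_{x'}\rangle}\big|\le Ce^{-c|x-x'|/\xi},\tag{5.11}$$

*and all the averaged susceptibilities are at most $C\beta\xi^d$. There is $0<p_c<1$ such that $\xi(p_c)=\infty$ and*

$$c'(p-p_c)^{-2/d}\le\xi(p)<\infty\qquad\text{for }p>p_c.\tag{5.12}$$

*From one scale to all scales.* We first show that, for small enough $\epsilon$,

$$q_\ell\le2\epsilon\quad\Longrightarrow\quad q_R\le Ce^{-cR/\ell}\ \text{ for all }R.\tag{5.13}$$

It suffices to treat $R\ge5\ell$. Take a path in $B(0,2R)$ realising $E(0,R)$. Each of its sites is within $\ell$ of a grid point $v\in\ell\mathbb Z^d$, and the path must leave $B(v,2\ell)$. Either $E(v,\ell)$ occurs, or the path meets a mark of index $\ell<n\le R$ inside $B(v,2\ell)$. In the second case the site is within $4n$ of the location $i$ of that mark.

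The path is therefore covered by objects of two kinds. The first are cubes $B(v,\ell)$ for which $E(v,\ell)$ occurs, and we give them size $\tau=1$. The second are cubes $B(i,4n)$ about the long marks, with size $\tau=n/\ell$. We can extract a chain of distinct objects, each touching the next, which starts at $B(0,R)$ and has $\sum\tau\ge R/9\ell$. All the variables involved are located in $B(0,4R)$.

Given the spins and the other marks, each long mark has probability at most $6\theta^n$. Among $k$ grid points we can select at least $k/9^d$ whose cubes $B(v,4\ell)$ are disjoint. By successive conditioning, their events have joint probability at most $\prod Q(v,\ell)$. The factors are independent under the disorder. So a given chain contributes to $q_R$ at most $q_\ell^{k/9^d}\prod6\theta^n$.

An object of size $\tau$ touches at most $C\tau^d$ possible grid objects, and at most $C\tau^dn^d$ possible marks of index $n$. Insert a factor $e^\tau$ for each object, and use $\tau\le n$ for marks. Summing over chains gives

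$$q_R\le C(R/\ell)^d\,e^{-R/9\ell}\sum_{j\ge1}\Big(Cq_\ell^{1/9^d}+C\sum_{n\ge1}n^{2d}e^n\theta^n\Big)^j.$$

For small $\epsilon$ and $\theta_0$ the bracket is less than $1/2$, and (5.13) follows.

*Decay of correlations.* Suppose $h=h'$ on a union $\mathcal C$ of connected clusters of active sites. Exchanging the spins and marks in $\mathcal C$ between the copies preserves both the active set and the product of the weights. Indeed, the energy and the metastability condition at a site involve only that site and its neighbours, and any disagreement among these lies in the cluster of the site. Each mark also lies within one cluster.

Let $R=\lfloor|x-x'|/10\rfloor$, which we may assume is at least 1. Replace $m_x$ by $\tilde m_x=S_x(1-2y_x^{(R)})$, and likewise at $x'$. The error is at most $\theta^R$, and $\tilde m_x$ depends only on $B(x,R)$.

Let $h'$ agree with $h$ in $B(x,4R)$ and be drawn afresh elsewhere. Let $\mathcal C$ be the union of the clusters that meet $B(x,R)$. It lies in $B(x,2R)$ unless $E(x,R)$ occurs or a mark of index greater than $R$ meets that cube. These exceptions have probability at most $Q(x,R)+CR^d\theta^R$.

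On the event $\mathcal C\subset B(x,2R)$ the exchange is a weight preserving involution. It swaps the two values of $\tilde m_x$ and leaves those of $\tilde m_{x'}$ alone. Hence

$$\big|\langle\tilde m_x\tilde m_{x'}\rangle_h-\langle\tilde m_x\rangle_{h'}\langle\tilde m_{x'}\rangle_h\big|\le2Q(x,R)+CR^d\theta^R.$$

The same argument at $x'$ replaces $\langle\tilde m_{x'}\rangle_h$ by $\langle\tilde m_{x'}\rangle_{h''}$, where $h''$ agrees with $h$ in $B(x',4R)$ and is drawn afresh elsewhere. Now $h'$ and $h''$ are independent, and each factor averages to zero by symmetry. So

$$\big|\overline{\langle m_xm_{x'}\rangle}\big|\le4q_R+CR^d\theta^R.$$

With (5.13) this proves (5.11). Summing over $x'$ bounds $\overline{\chi^{(2)}}$. The other susceptibilities satisfy $\chi^{(1)}\le\chi^{(2)}$ and $\chi^{(C)}\le\chi^{(2)}+\theta$.

*Divergence of the length.* The set of $p$ with finite $\xi$ is open in $[0,1]$. It contains $p=1$, where every spin in the cube follows its field and $q_1\le C\theta<\epsilon$. By (5.1) and (5.11) it excludes all small $p$. Let $p_c$ be the largest point outside it, so that $0<p_c<1$. By (5.13), $q_\ell(p_c)>2\epsilon$ for every $\ell$.

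The last step is that of Chayes *et al.* [19]. The derivative of $q_\ell$ is the covariance of $Q$ with the number of strong fields in its cube, divided by $p(1-p)$. Since $0\le Q\le1$,

$$\Big|\frac{dq_\ell}{dp}\Big|\le\frac{(8\ell+1)^{d/2}}{\sqrt{p(1-p)}}.$$

For $p>p_c$ and $\ell=\xi(p)$, the quantity $q_\ell$ falls by at least $\epsilon$ between $p_c$ and $p$. Thus $\epsilon\le C'(p-p_c)\,\xi^{d/2}$, which completes the proof of Theorem 6.

Theorem 2 holds for every $p<1$. For $p_c<p<1$ the system is therefore paramagnetic although exponentially many solutions contribute. This is the counterpart of the interval between $T_C$ and $T_{RSB}$ described in [4].

## 6. Conclusion

We have shown that the weighted sum over all stable solutions has the Imry–Ma lower critical dimension, and that for $d\ge3$ it has a phase transition. Along the line of section 5.4 the susceptibility $\overline{\chi^{(2)}}$ passes from bounded to proportional to the volume, and the length $\xi$ diverges. On the whole of that line, every solution has susceptibility at most $\theta$ and response length at most $1/\log(1/\theta)$. The singularity is thus produced by the weights, which is the mechanism proposed in [4].

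We have obtained inequalities for the exponents but not their values. In three dimensions (5.12) reads $\nu\ge2/3$ for the length (5.10). For smooth gapped distributions, at any point in the range (2.6) where $\overline{\chi^{(C)}}\sim L^{2-\eta}$ and $\overline{\chi^{(1)}}\sim L^{4-\bar\eta}$, (5.6) requires $2\eta\ge\bar\eta\ge1$. These are the same constraints as for the RFIM itself, where ground state computations give $\nu=1.38(10)$, $\eta=0.5153(9)$ and $\bar\eta$ close to $2\eta$ [20]. The estimates of [4] were $\nu=1.25\pm0.11$, $\bar\eta=0.89\pm0.10$ and $\eta=0.4\pm0.8$.

Several questions remain. Our temperatures are far below those simulated in [4], and although Theorems 1 and 2 cover $|h|=1.5$, the proof of order needs weak disorder. The length $\xi$ bounds the decay length in (5.11) from above. We have not proved a converse, nor that $p_c$ is exactly where order sets in, nor that the transition is continuous. Theorem 5 covers arbitrarily narrow broadenings of the bimodal distribution but not the sharp one. Finally, gaussian fields violate (2.5), and treating them would require control of solutions that are only marginally stable.

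## References

[1] Parisi G and Sourlas N, Phys. Rev. Lett. **43** (1979) 744.

[2] Imry Y and Ma S K, Phys. Rev. Lett. **35** (1975) 1399.

[3] Guagnelli M, Marinari E and Parisi G, J. Phys. **A26** (1993) 5675.

[4] Lancaster D, Marinari E and Parisi G, J. Phys. **A28** (1995) 3959, cond-mat/9412069.

[5] Imbrie J Z, Commun. Math. Phys. **98** (1985) 145; Bricmont J and Kupiainen A, Commun. Math. Phys. **116** (1988) 539.

[6] Aizenman M and Wehr J, Commun. Math. Phys. **130** (1990) 489.

[7] Ding J and Zhuang Z, Commun. Pure Appl. Math. **77** (2024) 37.

[8] Chalker J T, J. Phys. **C16** (1983) 6615; Fisher D S, Fröhlich J and Spencer T, J. Stat. Phys. **34** (1984) 863.

[9] Ding J, Liu Y and Xia A, arXiv:2209.13998.

[10] Chen Y, Zhou J, Liu R and Zhou H-J, arXiv:2507.11445; Ayuso Ventura I, Chiarini L, Helmuth T and Powell E, arXiv:2601.05798; Jahnel B, Kamecke D and Külske C, arXiv:2605.18744.

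[11] Tissier M and Tarjus G, arXiv:1110.5495.

[12] Pérez-Reche F J, Rosinberg M L and Tarjus G, arXiv:0710.1170; Perugini G and Ricci-Tersenghi F, arXiv:1710.05396.

[13] Dirr N and Orlandi E, arXiv:1003.4503.

[14] MacKay R S and Sepulchre J-A, Physica **D82** (1995) 243.

[15] Sethna J P, Dahmen K, Kartha S, Krumhansl J A, Roberts B W and Shore J D, Phys. Rev. Lett. **70** (1993) 3347.

[16] Boucheron S, Lugosi G and Massart P, *Concentration Inequalities*, Oxford University Press (2013). We use two facts about a function $f$ of independent variables. If changing the $j$th variable changes $f$ by at most $c_j$, then $\overline{e^{\lambda(f-\bar f)}}\le\exp(\lambda^2\sum_jc_j^2/8)$. If $f_j$ is the value after resampling the $j$th variable, then ${\rm Var}\,f\le\frac12\sum_j\overline{(f-f_j)^2}$.

[17] Schwartz M and Soffer A, Phys. Rev. Lett. **55** (1985) 2499.

[18] van den Berg J, Commun. Math. Phys. **152** (1993) 161; Sheffield S, Astérisque **304** (2005); Aizenman M, Harel M and Peled R, J. Stat. Phys. **180** (2020) 304.

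[19] Chayes J T, Chayes L, Fisher D S and Spencer T, Phys. Rev. Lett. **57** (1986) 2999.

[20] Fytas N G and Martín-Mayor V, Phys. Rev. Lett. **110** (2013) 227201.
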